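\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\numberwithin{equation}{section}

\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\spe}{\mathrm{sp}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zp}{\hat{\mathbb{Z}}'}
\newcommand{\Fb}{\overline{\mathbb{F}}_p}
\newcommand{\Sk}{\mathfrak{S}_k}
\newcommand{\Ub}{\overline{U}}
\newcommand{\isom}{\xrightarrow{\sim}}

\begin{document}

\title{A short proof of the $m$-step solvable anabelian theorem\\ for affine hyperbolic curves over finitely generated fields}
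\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yamaguchi proved weak and strong forms of the geometrically $m$-step solvable Grothendieck conjecture for affine hyperbolic curves over finitely generated fields. We give a short proof of his theorems in every characteristic. Over infinite fields it needs two fewer solvable steps. A curve over a finite field is recovered from its ray class group by means of one linear system, and the general case is reduced to this one by restricting to a single Frobenius element. The proof needs no reconstruction of decomposition groups, no good reduction criterion and no model theory.
\end{abstract}

\tableofcontents

\addcontentsline{toc}{section}{Introduction}
\section*{Introduction}

Let $k$ be a field of characteristic $p\geq 0$, with absolute Galois group $G_k$. For $i=1,2$, let $U_i=X_i-E_i$, where $X_i$ is a proper, smooth, geometrically connected curve of genus $g_i$ over $k$ and the closed subscheme $E_i$ is finite \'etale of degree $r_i$. The curve $U_i$ is \emph{affine hyperbolic} if $r_i\geq1$ and $2g_i-2+r_i>0$. When $p>0$, it is \emph{isotrivial} if $U_{i,\overline k}$ descends to $\Fb$.

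Write $\Pi_i$ for the tame fundamental group of $U_i$ and $\Delta_i$ for its geometric part. Let $\Delta_i=\Delta_i^{[0]}\supset\Delta_i^{[1]}\supset\cdots$ be the closed derived series, and put $\Pi_i^{(m)}:=\Pi_i/\Delta_i^{[m]}$. The superscript in $\Isom^{(m)}(\Pi_1^{(m-n)},\Pi_2^{(m-n)})$ selects the isomorphisms induced by isomorphisms $\Pi_1^{(m)}\isom\Pi_2^{(m)}$, and likewise over $G_k$. Let $\Sk$ be the category of geometrically reduced $k$-schemes, with the relative Frobenius morphisms inverted if $p>0$.

The Grothendieck conjecture, settled by Nakamura \cite{Na90b}, Tamagawa \cite{Ta97} and Mochizuki \cite{Mo99} and extended to positive characteristic in \cite{Ta97,St02}, recovers a hyperbolic curve from its whole fundamental group. Its $m$-step solvable version has a weak and a strong form.
\begin{itemize}
\item[$(\mathrm W_m)$] The groups $\Pi_1^{(m)}$ and $\Pi_2^{(m)}$ are isomorphic over $G_k$ if and only if $U_1\cong U_2$ in $\Sk$.
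\item[$(\mathrm S_{m,n})$] The natural map $\Isom_{\Sk}(U_1,U_2)\to\Isom^{(m)}_{G_k}(\Pi_1^{(m-n)},\Pi_2^{(m-n)})/\Inn(\Delta_2)$ is bijective.
\end{itemize}
Nakamura \cite{Na90a} proved $(\mathrm W_2)$ for four-punctured lines over certain number fields. Mochizuki \cite{Mo99} treated $m\geq5$ in characteristic zero by $p$-adic Hodge theory. For affine curves in arbitrary characteristic, the known result is the following.

\begin{theorem}[Yamaguchi \cite{Ya24}, section 4]\label{known}
Let $k$ be finitely generated over the prime field, and let $U_1$ be affine hyperbolic, and non-isotrivial if $p>0$. Then $(\mathrm W_m)$ holds for $m\geq5$, and also for $m=4$ if $r_1\geq3$ and $(g_1,r_1)\neq(0,3),(0,4)$. Moreover, $(\mathrm S_{m,n})$ holds for $m>n\geq4$.
\end{theorem}

The proof in \cite{Ya24} reconstructs decomposition groups over finite fields, then the multiplicative group of the function field, and then its addition by \cite{Ta97}, Lemma (4.7). It passes to finitely generated fields through a solvable version of the Oda--Tamagawa good reduction criterion, which costs two solvable steps.

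Yamaguchi has since proved $(\mathrm W_2)$ for $g_1=0$ and $r_1\geq5$ \cite{Ya0}. In characteristic zero he has recently proved it for all hyperbolic curves not of type $(1,1)$, together with $(\mathrm W_3)$ for all hyperbolic curves and an analogue over finite fields \cite{Ya26}. That proof rests on the theorem of Castle, Dan-Cohen and Hasson \cite{CDH} on abstract generalized Jacobians, and hence on Zilber's restricted trichotomy in model theory.

We prove the following two theorems. Consider the condition
\begin{equation}
m\geq3,\qquad\text{or}\qquad m=2\ \text{ and }\ r_1\geq3.\tag{$*$}\label{star}
\end{equation}

\begin{mainthm}[subsection \ref{ss:A}]\label{A}
For $i=1,2$, let $U_i$ be a curve over a finite field $k_i$, and let $U_1$ be affine hyperbolic.
\begin{enumerate}[(1)]
\item Under \eqref{star}, the profinite groups $\Pi_1^{(m)}$ and $\Pi_2^{(m)}$ are isomorphic if and only if the schemes $U_1$ and $U_2$ are.
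\item For $m>n\geq2$, the natural map $\Isom(U_1,U_2)\to\Isom^{(m)}(\Pi_1^{(m-n)},\Pi_2^{(m-n)})/\Inn(\Pi_2^{(m-n)})$ is bijective.
\end{enumerate}
\end{mainthm}

\begin{mainthm}[subsection \ref{ss:B}]\label{B}
Let $k$ be finitely generated over the prime field, and let $U_1$ be affine hyperbolic, and non-isotrivial if $p>0$.
\begin{enumerate}[(1)]
\item $(\mathrm W_m)$ holds under \eqref{star}.
\item $(\mathrm S_{m,n})$ holds for $m>n\geq2$.
\end{enumerate}
\end{mainthm}

Theorem \ref{B} contains Theorem \ref{known}, and Theorem \ref{A} contains the main result of \cite{Ya24} over finite fields. We do not recover the cases of \cite{Ya26} in which the curve is proper, or in which $m=2$ and $r_1\leq2$.

The proof has five steps, which we describe together with their sources. By passing to coverings (subsection \ref{ss:cov}), it suffices to treat an isomorphism $\Phi$ of metabelian quotients for curves with at least three cusps.

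\begin{description}
\item[Step 1 (subsection \ref{ss:mult}).] The map $\Phi$ matches the cusps, and acts on their inertia groups by a single scalar $u$. Detecting cusps through weights and coverings goes back to \cite{Na90b,Ta97,Ta99}. Tsujimura \cite{Ts} treats the full fundamental group from the viewpoint of this action on cyclotomes.

\item[Step 2 (subsection \ref{ss:points}).] Over a finite field, class field theory and point counting give an isomorphism of ray class groups that matches the points of the two curves. This step is known. The point count is Tamagawa's (\cite{Ta97}, section 2), and its combination with class field theory is due to Stix (see \cite{BV}, Remark 3.4). The affine case, for the same quotient $\Pi^\flat$ that we use, is in \cite{Ya26}, section 2.

\item[Step 3 (subsection \ref{ss:torelli}).] Choose a divisor whose sections are freely determined by their values at the cusps. Each point of the curve is then a hyperplane in the space of these values, and $t\mapsto t^u$ carries the hyperplanes of one curve to those of the other. This shows at once that $t\mapsto t^u$ is additive and that the curves have conjugate projective models. This is our main simplification. It replaces both \cite{CDH}, which proves a more general statement, and the reconstruction of the function field through \cite{Ta97}, Lemma (4.7), which also uses Riemann--Roch and three cusps.

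\item[Step 4 (section \ref{s:sp}).] To specialize $\Phi$, we restrict it over the subgroup of $G_k$ generated by one Frobenius element. The only thing to check concerns the abelianization, so no good reduction criterion is needed. In characteristic zero a specialization theorem for $\Pi^\flat$ is in \cite{Ya26}, section 3, and we claim no priority for that case.

\item[Step 5 (section \ref{s:fg}).] We show that $u=1$ after a Frobenius twist, and lift an isomorphism from one closed fibre through the scheme of isomorphisms, as in \cite{Ta97}, section 6 and \cite{Ya26}, section 4. For $p>0$ we compare moduli maps, following Stix \cite{St02}. Linear independence of characters takes the place of his theorem on morphisms that coincide topologically.
\end{description}

We quote no anabelian theorem. Beyond basic facts on curves, the inputs are Weil's theorems, class field theory, specialization of the tame fundamental group, moduli of pointed curves and, only when $p=0$, Tate's theorem on $p$-divisible groups. Each is stated where it is used.

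\addcontentsline{toc}{section}{Notation}
\section*{Notation}

\begin{enumerate}[(a)]
\item A \emph{curve} of type $(g,r)$ over $k$ is a scheme $U=X-E$ as in the introduction. We put $\Ub:=U_{k^{\sep}}$ and call the elements of $E(k^{\sep})$ \emph{cusps}. Objects attached to $U_i$ carry the index $i$.

\item\label{n:cov} We regard $\Pi$ as the automorphism group of a universal tame covering of $U$, and identify subgroups of a quotient of $\Pi$ with their inverse images. An open subgroup $H\subset\Delta$ defines a covering $\Ub_H\to\Ub$. There is an open subgroup $\Gamma\subset\Pi$ with $\Gamma\cap\Delta=H$, namely $HN$ for a small open normal subgroup $N$. It is the tame fundamental group of a model of $\Ub_H$ over a finite extension of $k$.

\item We fix a prime $\ell$ invertible in the base fields, and write $T_\ell(H)$ for the maximal abelian pro-$\ell$ quotient of $H$. Put
\[
\Pi^\flat:=\Pi\Big/\bigcap_H\Ker(H\to T_\ell(H)),
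\]
where $H$ runs over the open subgroups of $\Delta$ containing $\Delta^{[1]}$. This quotient lies between $\Pi^{(2)}$ and $\Pi^{(1)}$. A $G_k$-isomorphism $\Pi_1^{(2)}\isom\Pi_2^{(2)}$ induces a $G_k$-isomorphism $\Phi:\Pi_1^\flat\isom\Pi_2^\flat$. Any such $\Phi$ induces $\Pi_1^{(1)}\isom\Pi_2^{(1)}$ and, for $H$ as above, $T_\ell(H)\isom T_\ell(\Phi H)$, compatibly with conjugation. All induced maps are again denoted by $\Phi$.

\item Put $\Zp:=\prod_{\nu\neq p}\Z_\nu$. Let $J$ be the Jacobian of $X$ and $T(J):=\varprojlim_N J[N](\overline k)$. If $r=0$, then $\Delta^{\ab}=T(J)$. If $r\geq1$, there is an exact sequence of $G_k$-modules (\cite{Ta97}, Remark (1.3))
\begin{equation}\label{seq}
0\to\Zp(1)\xrightarrow{\text{diagonal}}\Zp(1)^{E(k^{\sep})}\xrightarrow{\ \iota\ }\Delta^{\ab}\to T(J)\to0 .
\end{equation}
The component $\iota_e$ of $\iota$ maps onto the inertia group $I_e$ of the cusp $e$. When $r\geq3$, each $\iota_e$ is injective and the inertia groups of distinct cusps meet trivially. If $k$ has $q$ elements, the arithmetic Frobenius $F\in G_k$ acts on the $\ell$-part of $T(J)$ with determinant $q^g$ and with eigenvalues of absolute value $q^{1/2}$ (Weil). Its eigenvalues on the $\ell$-part of the image of $\iota$ have absolute value $q$.

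\item\label{n:twist} For $p>0$, let $\Fr^a:U\to U(a)$ be the $a$-th relative Frobenius morphism. For a field automorphism $\tau$, let $U^\tau$ be the base change of $U$ along $\tau$. The scheme isomorphism $U\to U^\tau$, $x\mapsto x^\tau$, applies $\tau$ to coordinates. If $k$ is finite and $\tau$ is an automorphism of $\overline k$, define $\chi(\tau)\in(\Zp)^\times$ by $\tau(t)=t^{\chi(\tau)}$.

Both $\Fr^a$ and, for finite $k$, conjugation by $\tau$ induce $G_k$-isomorphisms of tame fundamental groups. They multiply the maps $\iota_e$ and the Weil pairing by $p^a$ and by $\chi(\tau)$ respectively, and they do the same on every covering.

\item\label{n:cat} For $p>0$, every isomorphism $U_1\to U_2$ of curves in $\Sk$ has the form $(\Fr^b)^{-1}\circ f\circ\Fr^a$ with a $k$-isomorphism $f:U_1(a)\isom U_2(b)$. Indeed, by naturality of Frobenius it can be written as $(\Fr^b)^{-1}\circ\rho$ with a $k$-morphism $\rho$. Since Frobenius morphisms are bijective on geometric points, so is $\rho$. Thus $\rho$ is purely inseparable, of degree $p^a$ say, and $\rho=f\circ\Fr^a$ with $f$ birational and bijective, hence an isomorphism.
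\end{enumerate}

\section{Preliminary results on $\Pi^{(m)}$}

This section reduces the main theorems to a statement about $\Pi^\flat$. Subsection \ref{ss:rig} proves a rigidity lemma, subsection \ref{ss:mult} defines the scalar $u$, and subsection \ref{ss:cov} carries out the reduction.

\medskip\noindent\textbf{Notation of section 1.} The field $k$ is finitely generated over the prime field, and may be finite.

\subsection{Ranks and rigidity}\label{ss:rig}

\begin{lemma}\label{rank}
\begin{enumerate}[(1)]
\item If $H\subset\Delta$ is open of index $d$, then $T_\ell(H)$ is free of rank $\epsilon+d(2g-2+r)$, where $\epsilon=1$ if $r\geq1$ and $\epsilon=2$ if $r=0$.
\item Let $U$ be affine hyperbolic and put $H_0:=\Ker(\Delta\to\Delta^{\ab}/\ell)$. Then $\Ub_{H_0}$ has at least three cusps.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Combine \eqref{seq} for $\Ub_H$ with the Riemann--Hurwitz formula for tame coverings.

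(2) The covering dominates an \'etale covering of $X_{k^{\sep}}$ of degree $\ell^{2g}$, so it has at least $r\ell^{2g}\geq3$ cusps.
\end{proof}

\begin{lemma}\label{rigid}
Let $U$ be affine hyperbolic.
\begin{enumerate}[(1)]
\item A $k^{\sep}$-automorphism of $\Ub$ that acts trivially on $T_\ell(\Delta)$ is the identity.
\item Let $\alpha$ be an automorphism of $U$ in $\Sk$ or, if $k$ is finite, an automorphism of the scheme $\Ub$. If $\alpha$ acts trivially on $\Delta^{\ab}$, it is the identity.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{seq}, the automorphism has trace $r$ on $\Q_\ell^{E(k^{\sep})}$, so it fixes all $r$ cusps. Its Lefschetz number on $X_{k^{\sep}}$ is $2-2g<r$. Hence it is the identity.

(2) If $p=0$, this follows from (1). Otherwise $\alpha$ is given by an isomorphism $U(a)\isom U(b)$, or is semilinear for an automorphism $\tau$ of $\overline k$. It multiplies the Weil pairing and, up to a permutation of the cusps, the maps $\iota_e$ by $c=p^{a-b}$ or $c=\chi(\tau)$. Since $g\geq1$ or $r\geq3$, we get $c=1$. Thus $a=b$ or $\tau=\mathrm{id}$, and (1) applies to $U(a)$ or to $U$.
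\end{proof}

\subsection{The cusps and the multiplier}\label{ss:mult}

\begin{proposition}\label{mult}
Let $r_1\geq3$ and let $\Phi:\Pi_1^\flat\isom\Pi_2^\flat$ be a $G_k$-isomorphism. There are a unique bijection $e\mapsto e'$ from the cusps of $U_1$ to those of $U_2$ and a unique $u\in(\Zp)^\times$ such that $\Phi\circ\iota_e=u\,\iota_{e'}$ for all $e$. In particular, $(g_1,r_1)=(g_2,r_2)$.
\end{proposition}

We call $u$ the \emph{multiplier} of $\Phi$.

\begin{proof}
For an open subgroup $H\supset\Delta_i^{[1]}$ of $\Delta_i$, let $C(H)\subset T_\ell(H)\otimes\Q_\ell$ be the span of the inertia groups. We first check that $\Phi(C(H))=C(\Phi H)$ for $H\subset\Delta_1$. Choose $\Gamma$ as in Notation (\ref{n:cov}). The groups $\Gamma$ and $\Phi\Gamma$ define curves over one finite extension $k'$ of $k$, and $T_\ell(H)\isom T_\ell(\Phi H)$ is $G_{k'}$-equivariant. Spread both curves out over a scheme of finite type over $\Z[1/\ell]$, and take a Frobenius element at a closed point, of norm $q$. On either side, $C$ is the part on which its eigenvalues have absolute value $q$. This proves the claim. Taking $H=\Delta_1$ gives $r_1=r_2$ and $g_1=g_2$.

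By \eqref{seq}, the trace of $\gamma\in\Delta_i/H$ on $C(H)$ is the number of cusps of $\Ub_{i,H}$ fixed by $\gamma$, minus one. So $\gamma$ lies in the image of some $I_e$ if and only if this trace is not $-1$. Letting $H$ shrink, we see that $\Phi$ maps the closed subset $\bigcup_e I_e$ of $\Delta_1^{\ab}$ onto the corresponding subset of $\Delta_2^{\ab}$.

The $I_e$ are the maximal procyclic subgroups contained in this subset. Hence $\Phi\circ\iota_e=u_e\iota_{e'}$ for a unique bijection $e\mapsto e'$ and unique units $u_e$. Finally, $\sum_e\iota_e=0$ gives $\sum_eu_e\iota_{e'}=0$, so the $u_e$ are all equal by \eqref{seq}.
\end{proof}

\subsection{Passage to coverings}\label{ss:cov}

Let $U_1$ be affine hyperbolic, assume \eqref{star}, and let $\Phi:\Pi_1^{(m)}\isom\Pi_2^{(m)}$ be a $G_k$-isomorphism. Let $\mathcal H$ be the set of open subgroups $H\subset\Delta_1$ that are normal in $\Pi_1$, contain $\Delta_1^{[m-2]}$, and define a covering with at least three cusps. It contains $\Delta_1$ if $r_1\geq3$, and it contains $H_0$ if $m\geq3$. It is closed under finite intersections, and $\bigcap_{H\in\mathcal H}H=\Delta_1^{[m-2]}$.

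For $H\in\mathcal H$, choose $\Gamma$ as in Notation (\ref{n:cov}). Since $H^{[2]}\supset\Delta_1^{[m]}$, the map $\Phi$ induces an isomorphism
\[
\Phi_H:\Gamma^\flat\isom(\Phi\Gamma)^\flat
\]
over an open subgroup of $G_k$. Proposition \ref{mult} gives it a multiplier $u_H$.

\begin{lemma}\label{indep}
The unit $u_H$ does not depend on $H\in\mathcal H$. We call it the multiplier of $\Phi$.
\end{lemma}

\begin{proof}
Let $K\subset H$ be in $\mathcal H$, and let $c$ be a cusp of $\Ub_{1,K}$ with ramification index $n_c$ over a cusp $e$ of $\Ub_{1,H}$. The map $K^{\ab}\to H^{\ab}$ sends $\iota_c$ to $n_c\iota_e$, and similarly on the side of $U_2$. Applying $\Phi$, we find that $c'$ lies over $e'$ and that $u_Kn_{c'}=u_Hn_c$. The positive integers $n_c$ and $n_{c'}$ are not divisible by $p$ and differ by a unit of $\Zp$. So they are equal, and $u_K=u_H$.
\end{proof}

\begin{lemma}\label{descent}
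Suppose that for each $H\in\mathcal H$ some $k^{\sep}$-isomorphism $f_H:\Ub_{1,H}\isom\Ub_{2,\Phi H}$ induces $\Phi$ on $T_\ell(H)$. Then some $k$-isomorphism $U_1\isom U_2$ induces $\Phi$ on $\Pi_1^{(m-2)}$, up to conjugation by $\Delta_2$.
\end{lemma}

\begin{proof}
By Lemma \ref{rigid}(1), $f_H$ is unique. An element $\gamma\in\Pi_1$ acts on the scheme $\Ub_{1,H}$, and the induced action on $T_\ell(H)$ is conjugation by $\gamma$. The isomorphism $\Phi(\gamma)^{-1}\circ f_H\circ\gamma$ is $k^{\sep}$-linear, because $\gamma$ and $\Phi(\gamma)$ have the same image in $G_k$. It induces $\Phi$ on $T_\ell(H)$, so it equals $f_H$. Thus $f_H$ is $\Phi$-equivariant.

For $K\subset H$ in $\mathcal H$, it follows that $f_K$ descends to an isomorphism $\Ub_{1,H}\isom\Ub_{2,\Phi H}$. This agrees with $\Phi$ on the image of $T_\ell(K)$, which has finite index in the free module $T_\ell(H)$. So it equals $f_H$.

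In the limit we obtain a $\Phi$-equivariant $k^{\sep}$-isomorphism between the Galois coverings of $U_1$ and $U_2$ with groups $\Pi_1^{(m-2)}$ and $\Pi_2^{(m-2)}$. Dividing by these groups gives the required isomorphism.
\end{proof}

\section{The case of finite base fields}

We first prove a Torelli-type theorem over an algebraically closed field (subsection \ref{ss:torelli}). We then verify its hypotheses from $\Pi^\flat$ (subsection \ref{ss:points}) and deduce Theorem \ref{A} (subsection \ref{ss:A}).

\medskip\noindent\textbf{Notation of section 2.} For a curve $U=X-E$ with $r\geq3$, the \emph{ray class group} $P(U)$ is the group of divisors on $U$ modulo the divisors of rational functions $h$ with $h|_E=1$. In subsection \ref{ss:torelli} the base field is an algebraically closed field $\kappa$. Afterwards it is finite.

\subsection{Recovering a curve from its ray class group}\label{ss:torelli}

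A function of degree one cannot take the value $1$ at three points. Hence $x\mapsto[x]$ embeds $U(\kappa)$ in $P(U)$. For $t\in(\kappa^\times)^E$, put $\delta(t):=[\dv h]\in P(U)$, where $h$ is any rational function with $h|_E=t$.

For a divisor $D$ on $U$, put $L(D):=H^0(X,\mathcal O_X(D))$. By the definitions, $h\mapsto D+\dv h$ is a bijection
\begin{equation}\label{eff}
\{h\in L(D):h|_E=t\}\isom\{\text{effective divisors on $U$ of class }[D]+\delta(t)\}.
\end{equation}

\begin{lemma}\label{divisor}
There is a divisor $D$ on $U$ with the following properties.
\begin{enumerate}[(1)]
\item The restriction map $L(D)\to\kappa^E$ is bijective.
\item Let $(z_e)_{e\in E}$ be the basis of $L(D)$ corresponding to the standard basis of $\kappa^E$. Then $j=(z_e)_e:X\to\mathbb P^{r-1}$ is birational onto its image, and $e$ is the only point over the $e$-th coordinate point.
\end{enumerate}
\end{lemma}

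\begin{proof}
The divisor classes of degree $g+r-1$ form a variety of dimension $g$. Exclude the following classes, where $K_X$ is a canonical divisor:
\begin{itemize}
\item $E+B$, with $B$ effective of degree $g-1$;
\item $K_X+e+y-B$, with $e\in E$, $y\in X(\kappa)$ and $B$ effective of degree $g+1-r$.
\end{itemize}
Since $r\geq3$, these families are empty or of dimension at most $g-1$. Choose $D$ in a remaining class, with support in $U$.

Then $H^0(D-E)=0$, and Riemann--Roch gives $H^1(D-E)=0$. This is (1). By Serre duality $H^1(D-e-y)=0$, so $h^0(D-e-y)=r-2=h^0(D-e)-1$ for all $y$. Thus $|D-e|$ has no base point. In other words, the common zero scheme of the sections $z_c$ of $\mathcal O_X(D)$ with $c\neq e$ is the reduced point $e$. So the fibre of $j$ over the $e$-th coordinate point is this reduced point, which gives (2).
\end{proof}

\begin{theorem}\label{torelli}
Let $U_1,U_2$ be curves over $\kappa$ whose sets of cusps are identified with one set $E$ of cardinality $r\geq3$. Let $\tau$ be an automorphism of the group $\kappa^\times$, and let $\psi:P(U_1)\isom P(U_2)$ be a group isomorphism such that
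\[
\psi(U_1(\kappa))=U_2(\kappa)\qquad\text{and}\qquad\psi(\delta(t))=\delta(\tau(t))\quad\text{for all }t\in(\kappa^\times)^E,
\]
where $\tau$ acts on each coordinate. Then $\tau$, extended by $\tau(0)=0$, is a field automorphism. Moreover, there is a $\kappa$-isomorphism $f:X_1^\tau\isom X_2$, compatible with the identification of the cusps, such that $\psi[x]=[f(x^\tau)]$ for all $x\in U_1(\kappa)$.
\end{theorem}

\begin{proof}
(Step 1) Let $\phi:U_1(\kappa)\to U_2(\kappa)$ be the bijection given by $\psi$, extended linearly to divisors. By \eqref{eff}, for every divisor $D$ on $U_1$ and every $t\in(\kappa^\times)^E$ it induces a bijection
\begin{equation}\label{match}
\{h\in L(D):h|_E=t\}\isom\{h\in L(\phi D):h|_E=\tau(t)\}.
\end{equation}
Take $D$, $z_e$ and $j$ on $X_1$ as in Lemma \ref{divisor}. By \eqref{match}, every vector with nonzero coordinates has exactly one preimage under the linear map $L(\phi D)\to\kappa^E$. So this map is bijective. Let $(z'_e)$ be the resulting basis of $L(\phi D)$, and $j':X_2\to\mathbb P^{r-1}$ the morphism it defines.

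Let $x\in U_1(\kappa)$ lie outside the support of $D$, with all $z_e(x)$ and $z'_e(\phi x)$ nonzero. This excludes only finitely many points. Put $c_e:=z'_e(\phi x)/\tau(z_e(x))$. Applying \eqref{match} to the divisor $D-x$ and the vector $(t_e/z_e(x))_e$, we obtain
\begin{equation}\label{hyper}
\sum_et_e=0\iff\sum_ec_e\,\tau(t_e)=0\qquad\text{for all }t\in(\kappa^\times)^E .
\end{equation}

(Step 2) Take distinct $a,b\in E$. As $r\geq3$, we can fix nonzero $t_e$ for $e\neq a,b$ with sum $-1$. Put $(t_a,t_b)=(y,1-y)$ with $y\neq0,1$. By \eqref{hyper}, $c_a\tau(y)+c_b\tau(1-y)$ does not depend on $y$. Hence there is an affine transformation $A$ of $\kappa$, of slope $-c_a/c_b$, such that
\[
A(\tau(y))=\tau(1-y)\qquad\text{for all }y\neq0,1 .
\]
It permutes $\kappa-\{0,1\}$, and therefore permutes $\{0,1\}$. It is not the identity, because $\tau$ is injective. So $A(z)=1-z$. We conclude that
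\[
\tau(1-y)=1-\tau(y)\qquad\text{and}\qquad c_a=c_b .
\]
Since $\tau$ is multiplicative and $\tau(-1)=-1$, the first equality shows that $\tau$ is additive. The second, which holds for all $a$ and $b$, says that $j'(\phi x)=\tau(j(x))$.

(Step 3) Replacing $X_1$ by $X_1^\tau$, we may assume that $\tau=\mathrm{id}$. Then $j'(\phi x)=j(x)$ for almost all $x$, so $j'(X_2)=j(X_1)$. As $X_1$ is the normalization of this curve, $j'=j\circ f'$ for a morphism $f':X_2\to X_1$. By Lemma \ref{divisor}(2), we have $f'(\phi x)=x$ for almost all $x$, and $f'(e)=e$ for all $e\in E$.

Exchanging the two curves gives a morphism $f:X_1\to X_2$ that agrees with $\phi$ at almost all points. So $f$ and $f'$ are mutually inverse. By weak approximation, any cofinite subset of $U_1(\kappa)$ generates $P(U_1)$. Hence $f$ induces $\psi$.
\end{proof}

\subsection{Recovering the ray class group and the points}\label{ss:points}

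Let $k$ be finite, and let $U$ have $r\geq3$ cusps, all rational over $k$. For a finite extension $k'$ of $k$, let $\Pi_{k'}$ be the inverse image of $G_{k'}$ in $\Pi^{(1)}$. The group $P(\Ub)$ is the union of the groups $P(U_{k'})$. We use class field theory in the following form (\cite{Se}, Chapter VI; \cite{AT}).
\begin{enumerate}
\item[(C1)] The Artin map $P(U_{k'})\to\Pi_{k'}^{\ab}$ sends a closed point to its arithmetic Frobenius element. It is an isomorphism onto the dense subgroup of elements lying over integral powers of the Frobenius of $k'$. The subgroup of degree zero is finite.
\item[(C2)] For $k'\subset k''$, the inclusion $P(U_{k'})\subset P(U_{k''})$ corresponds to the transfer $\Pi_{k'}^{\ab}\to\Pi_{k''}^{\ab}$.
\item[(C3)] If $\zeta\in\Zp(1)^E$ has image $t$ in $(\mu_{|k'|-1})^E=(k'^\times)^E$, the Artin map sends $\delta(t)$ to the image of $\iota(\zeta)$.
\end{enumerate}
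We also use the Lefschetz trace formula. For an affine curve $V$ over a field with $q$ elements, with geometric tame fundamental group $H$, Poincar\'e duality puts it in the form
\begin{equation}\label{trace}
|V(\mathbb F_q)|=q-q\cdot\tr(F^{-1}\mid T_\ell(H)).
\end{equation}

\begin{proposition}\label{finite}
Let $k$ be finite, let $r_1\geq3$, and let $\Phi:\Pi_1^\flat\isom\Pi_2^\flat$ be a $G_k$-isomorphism with multiplier $u$. Then $\tau:t\mapsto t^u$ is an automorphism of the field $\overline k$, and there is a $\overline k$-isomorphism $f:\Ub_1^{\,\tau}\isom\Ub_2$ that takes each cusp $e^\tau$ to $e'$. If $u=1$, then $f$ can be chosen to induce $\Phi$ on $\Delta_1^{\ab}$.
\end{proposition}

\begin{proof}
We may enlarge $k$ so that all cusps are rational, and we identify $e$ with $e'$. By (C1) and (C2), $\Phi$ induces an isomorphism $\psi:P(\Ub_1)\isom P(\Ub_2)$ that preserves degrees and the subgroups $P(U_{i,k'})$. By (C3), $\psi(\delta(t))=\delta(\tau(t))$.

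Let $w\in P(U_{i,k'})$ have degree one. By (C1), the closed subgroup of $\Pi_{i,k'}^{\ab}$ generated by $w$ is open and maps isomorphically onto $G_{k'}$. It therefore defines a geometrically connected abelian covering $V_w\to U_{i,k'}$. A point $x\in U_i(k')$ lifts to $V_w(k')$ if and only if its Frobenius element lies in this subgroup, that is, if and only if $[x]=w$. Hence
\[
w\in U_i(k')\iff V_w(k')\neq\emptyset .
\]
For $i=1$, the map $\Phi$ carries the subgroup defining $V_w$ to the one defining $V_{\psi(w)}$. So $|V_w(k')|=|V_{\psi(w)}(k')|$ by \eqref{trace}. It follows that $\psi(U_1(\overline k))=U_2(\overline k)$, and Theorem \ref{torelli} gives the first assertion.

If $u=1$, then $f$ is defined over every sufficiently large $k'$ and induces $\psi$. By (C1), $f$ and $\Phi$ agree on $\Pi_{1,k'}^{\ab}$. Therefore they agree on $\Delta_1^{\ab}=\varprojlim_{k'}\Pi_{1,k'}^{\ab}$.
\end{proof}

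\subsection{The weak and strong results over finite fields}\label{ss:A}

Theorem \ref{A} concerns arbitrary isomorphisms of profinite groups, so we first recover the base field. The argument follows \cite{Ta97}, section 3. This subsection is not needed for Theorem \ref{B}.

\begin{lemma}\label{base}
In the setting of Theorem \ref{A}, let $m\geq2$ and let $\Phi:\Pi_1^{(m)}\isom\Pi_2^{(m)}$ be an isomorphism. Then $|k_1|=|k_2|$, and $\Phi$ induces an isomorphism $G_{k_1}\isom G_{k_2}$ that takes the Frobenius $F_1$ to $F_2$.
\end{lemma}

\begin{proof}
By class field theory the image of $\Delta_i$ in $\Pi_i^{\ab}$ is finite, so it is the torsion subgroup. Hence $\Phi$ preserves the geometric parts. Lemma \ref{rank}(1), applied to normal subgroups of index $1$ and $\ell$, shows that $U_2$ is affine hyperbolic. The $\nu$-part of $\Delta_i^{\ab}$ has rank $2g_i+r_i-1$, except when $\nu$ is the characteristic, where it has rank at most $g_i<2g_i+r_i-1$. So $k_1$ and $k_2$ have the same characteristic $p$.

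Put $q_i:=|k_i|$, and write $\Phi(F_1)=F_2^c$ with $c\in\hat\Z^\times$. On the prime-to-$p$ part of $\Delta_i^{\ab}$, the determinant of $F_i$ is $\pm q_i^{g_i+r_i-1}$. Thus $q_1^{2(g_1+r_1-1)}=q_2^{2c(g_2+r_2-1)}$ in $(\Zp)^\times$. The map $\hat\Z\to(\Zp)^\times$, $a\mapsto p^a$, is injective, since it gives the action of $G_{\mathbb F_p}$ on $\Fb^\times$. So the unit $c$ is a positive rational number, and hence $c=1$.

Finally, by Lemma \ref{rank}(2), $q_i$ is the largest absolute value of an eigenvalue of a lift of $F_i$ acting on $T_\ell(H_0)$, where $H_0$ is formed in $\Delta_i$. Hence $q_1=q_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The ``if'' part of (1) is clear. Assume \eqref{star}, and let $\Phi:\Pi_1^{(m)}\isom\Pi_2^{(m)}$ be an isomorphism. By Lemma \ref{base}, we may identify $k_1$ and $k_2$ with one field $k$, and then $\Phi$ is a $G_k$-isomorphism. By Proposition \ref{finite}, applied to any $\Phi_H$, its multiplier is $\chi(\tau)$ for an automorphism $\tau$ of $\overline k$. Replacing $U_1$ by the isomorphic scheme $U_1^\tau$, we may assume that the multiplier is $1$.

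Proposition \ref{finite} now provides all the $f_H$ required in Lemma \ref{descent}. That lemma gives (1) and the surjectivity in (2).

If an automorphism of $U_1$ induces an inner automorphism of $\Pi_1^{(m-n)}$, then one of its lifts to $\Ub_1$ acts trivially on $\Delta_1^{\ab}$. So the injectivity follows from Lemma \ref{rigid}(2).
\end{proof}

\section{Specialization along a Frobenius element}\label{s:sp}

We now transport an isomorphism of the groups $\Pi^\flat$ to the closed fibres of a model.

\medskip\noindent\textbf{Notation of section 3.} The field $k$ is finitely generated over the prime field, $r_1\geq3$, and $\Phi:\Pi_1^\flat\isom\Pi_2^\flat$ is a $G_k$-isomorphism with multiplier $u$. All cusps are assumed rational, and we order them compatibly with $e\mapsto e'$.

\medskip
For two smooth proper curves with $r\geq3$ disjoint ordered sections over a common base, the scheme of isomorphisms is finite and unramified over the base (\cite{DM}, Theorem (1.11); \cite{Kn}). By spreading out and shrinking, we can therefore choose a regular integral scheme $S$ of finite type over $\Z[1/\ell]$, with function field $k$, that has the following properties.
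\begin{enumerate}
\item[(S1)] Each $X_i$ extends to a smooth proper curve $\mathcal X_i$ over $S$, and its cusps extend to disjoint sections.
\item[(S2)] The scheme of isomorphisms between the pointed curves $\mathcal X_1$ and $\mathcal X_2$ is finite \'etale over $S$ (possibly empty).
\item[(S3)] If $p>0$, the fibres of the Jacobian $\mathcal J_i$ of $\mathcal X_i$ have constant $p$-rank.
\end{enumerate}
For (S3), note that the number of geometric points in the fibres of the finite $S$-scheme $\mathcal J_i[p]$ is constant on a dense open subset.

Let $s\in S$ be a closed point, with residue field $\kappa(s)$ of characteristic $p_s$. Embed the strict henselization $R$ of $\mathcal O_{S,s}$ in $k^{\sep}$. This determines inertia and decomposition groups $I_s\subset G_s\subset G_k$, where $I_s$ is the absolute Galois group of the fraction field of $R$ and $G_s/I_s=G_{\kappa(s)}$. Write $\Pi_{i,s}\supset\Delta_{i,s}$ for the tame fundamental groups of the punctured fibre at $s$.

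Grothendieck's specialization homomorphism (\cite{SGA1}, Expos\'e XIII, section 2) is a homomorphism
\[
\spe:\Pi_i\times_{G_k}G_s\to\Pi_{i,s}
\]
over $G_s\to G_{\kappa(s)}$ that maps $\Delta_i$ onto $\Delta_{i,s}$. On the sequence \eqref{seq} it induces reduction of roots of unity and of torsion points.

\begin{lemma}\label{kernel}
The kernel of $\spe:\Delta_i^{\ab}\to\Delta_{i,s}^{\ab}$ is the intersection of the kernels of all continuous $I_s$-invariant homomorphisms $\lambda:\Delta_i^{\ab}\to\Z_\nu$, where $\nu$ runs over all primes. In particular, it is preserved by $\Phi$.
\end{lemma}

\begin{proof}
The group $\Delta_{i,s}^{\ab}$ is a product of free $\Z_\nu$-modules with trivial $I_s$-action. So it suffices to show that every $\lambda$ factors through $\spe$. If $\nu\neq p_s$, or if $p>0$, then by \eqref{seq} and (S3) the $\nu$-part of $\spe$ is a surjection of free modules of equal rank. It is then an isomorphism.

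Let $p=0$ and $\nu=p_s$. The fraction field of $R$ contains only finitely many roots of unity of $\nu$-power order, so $I_s$ acts nontrivially on $\Z_\nu(1)$. Hence $\lambda$ kills the image of $\iota$, and factors through the $\nu$-adic Tate module of $J_i$. Tate's theorem (\cite{Tate}, Theorem 4) states that over a normal noetherian domain with fraction field of characteristic zero, every homomorphism between the generic fibres of two $\nu$-divisible groups extends uniquely. So $\lambda$ comes from a homomorphism $\mathcal J_i[\nu^\infty]\to\Q_\nu/\Z_\nu$ over $R$, and therefore factors through reduction.
\end{proof}

\begin{proposition}\label{special}
There is a $G_{\kappa(s)}$-isomorphism $\Phi_s:\Pi_{1,s}^\flat\isom\Pi_{2,s}^\flat$ such that $\Phi_s\circ\spe=\spe\circ\Phi$ on $\Delta_1^{\ab}$. It induces the same bijection of cusps as $\Phi$, and its multiplier is the prime-to-$p_s$ component of $u$.
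\end{proposition}

\begin{proof}
Choose $\sigma\in G_s$ lifting the Frobenius of $\kappa(s)$. The closed subgroup it generates is procyclic and maps onto $G_{\kappa(s)}\cong\hat\Z$, so it maps isomorphically. Let $\Pi_{i,\sigma}\subset\Pi_i$ be its inverse image. Then $\spe:\Pi_{i,\sigma}\to\Pi_{i,s}^\flat$ is surjective, and its kernel $N_i$ lies in $\Delta_i$.

Let $H$ run over the open subgroups of $\Delta_i$ that contain $\Ker(\Delta_i\to\Delta_{i,s}^{\ab})$. Since $H$ and $\spe(H)$ have the same index, the surjection $T_\ell(H)\to T_\ell(\spe(H))$ is an isomorphism by Lemma \ref{rank}(1). The definition of $\Pi_{i,s}^\flat$ now gives
\[
N_i=\bigcap_H\Ker(H\to T_\ell(H)).
\]
By Lemma \ref{kernel}, $\Phi$ maps $N_1$ onto $N_2$. It also maps $\Pi_{1,\sigma}$ onto $\Pi_{2,\sigma}$, so it induces $\Phi_s$. The last assertion holds because $\spe$ is compatible with the maps $\iota_e$.
\end{proof}

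\section{The case of finitely generated base fields}\label{s:fg}

In subsection \ref{ss:lift} we determine the multiplier and lift an isomorphism from a closed fibre. Theorem \ref{B} follows in subsection \ref{ss:B}.

\medskip\noindent\textbf{Notation of section 4.} The field $k$ is finitely generated over the prime field.

\subsection{Curves with at least three cusps}\label{ss:lift}

\begin{proposition}\label{generic}
Let $r_1\geq3$, and let $\Phi:\Pi_1^\flat\isom\Pi_2^\flat$ be a $G_k$-isomorphism with multiplier $u$.
\begin{enumerate}[(1)]
\item If $p=0$, then $u=1$.
\item If $p>0$ and $U_1$ is not isotrivial, then $u\in p^{\Z}$.
\item If $u=1$, then some $k^{\sep}$-isomorphism $\Ub_1\isom\Ub_2$ induces $\Phi$ on $T_\ell(\Delta_1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
After a finite separable extension of $k$ we are in the situation of section \ref{s:sp}. Proposition \ref{finite} applies to $\Phi_s$ for every closed point $s\in S$.

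(1) Let $N\geq1$. Almost every prime is a residue characteristic of $S$, so we can choose $s$ with $p_s\equiv1\pmod N$. The field automorphism $t\mapsto t^u$ of $\overline{\kappa(s)}$ fixes the prime field, which contains $\mu_N$. Hence $u\equiv1\pmod N$. This holds for all $N$, so $u=1$.

(2) The map $\tau:t\mapsto t^u$ is an automorphism of the field $\Fb$. Let $M$ be the coarse moduli scheme of smooth curves of genus $g_1$ with $r_1$ ordered points over $\mathbb F_p$. It is of finite type, and its points over an algebraically closed field are the isomorphism classes of such curves \cite{Kn}. By Proposition \ref{finite}, the moduli maps $\xi_i:S\to M$ of the two families satisfy
\[
\xi_2(\overline s)=\tau(\xi_1(\overline s))\qquad\text{for all }\overline s\in S(\Fb).
\]
As $U_1$ is not isotrivial, $\xi_1$ sends the generic point to a non-closed point. So there is a regular function $h$ on an affine neighbourhood $M'$ of that point such that $h_1:=h\circ\xi_1$ is transcendental over $\mathbb F_p$. Shrink $S$ so that $\xi_1(S)\subset M'$. Then also $\xi_2(S)\subset M'$, since this holds for closed points. Put $h_2:=h\circ\xi_2$.

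The morphism $(h_1,h_2):S\to\mathbb A^2$ sends $S(\Fb)$ into the graph of $\tau$. The image of a dominant morphism would contain a dense open subset of the plane, so this morphism is not dominant. Hence $Q(h_1,h_2)=0$ for a nonzero polynomial $Q$. The function $h_1$ takes all but finitely many values in $\Fb$. After multiplying $Q$ by a nonzero polynomial in the first variable, we therefore have
\[
Q(t,t^u)=0\qquad\text{for all }t\in\Fb^\times .
\]
This is a nontrivial linear relation among the characters $t\mapsto t^{a+bu}$ of $\Fb^\times$, indexed by pairs of integers $a,b\geq0$. Distinct characters are linearly independent, so two different pairs give the same element $a+bu$ of $\Zp$. Thus $u$ is a rational number. It is a unit at every prime other than $p$, so $u\in\pm p^{\Z}$. The sign is $+$, because $t\mapsto t^{-1}$ is not additive on $\Fb$.

(3) Take any closed point $s$. Proposition \ref{finite} gives an isomorphism of the pointed geometric fibres at $s$ that induces $\Phi_s$ on $\Delta_{1,s}^{\ab}$. By (S2) it lifts to an isomorphism over $R$. Since $\spe:T_\ell(\Delta_i)\to T_\ell(\Delta_{i,s})$ is bijective and functorial, the base change of this lift to $k^{\sep}$ induces $\Phi$ on $T_\ell(\Delta_1)$.
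\end{proof}

\subsection{The weak and strong results over finitely generated fields}\label{ss:B}

\begin{proof}[Proof of Theorem \ref{B}]
An isomorphism in $\Sk$ induces a $G_k$-isomorphism of tame fundamental groups, by Notation (\ref{n:twist}) and (\ref{n:cat}). This gives the ``if'' part of $(\mathrm W_m)$. Since $m-n\geq1$, the injectivity in $(\mathrm S_{m,n})$ is Lemma \ref{rigid}(2).

Assume \eqref{star}, and let $\Phi:\Pi_1^{(m)}\isom\Pi_2^{(m)}$ be a $G_k$-isomorphism with multiplier $u$ (Lemma \ref{indep}). It remains to find an isomorphism $U_1\isom U_2$ in $\Sk$ that induces $\Phi$ on $\Pi_1^{(m-2)}$ up to conjugation by $\Delta_2$. It will then do the same on $\Pi_1^{(m-n)}$ whenever $m>n\geq2$.

If $p=0$, then $u=1$ by Proposition \ref{generic}(1). Suppose that $p>0$, and take $H\in\mathcal H$. If the Galois covering $\Ub_{1,H}$ of $\Ub_1$ were isotrivial, then its automorphisms would descend to $\Fb$ with it, because its automorphism scheme is finite. Its quotient $\Ub_1$ would then be isotrivial too. So Proposition \ref{generic}(2) applies to $\Phi_H$, and $u=p^{a-b}$ for some $a,b\geq0$. Replace $U_1$ and $U_2$ by $U_1(a)$ and $U_2(b)$, which are isomorphic to them in $\Sk$, and replace $\Phi$ by $\Fr^b_*\circ\Phi\circ(\Fr^a_*)^{-1}$. The multiplier becomes $1$.

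In either case, every $\Phi_H$ with $H\in\mathcal H$ now has multiplier $1$. Proposition \ref{generic}(3) provides the isomorphisms $f_H$, and Lemma \ref{descent} completes the proof.
\end{proof}

\end{document}
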